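\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\bl}{\boldsymbol{e_\ell}}
\newcommand{\br}{\boldsymbol{e_r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Interpolation over Weyl skew fields]{Two-sided polynomial interpolation\\ over Weyl skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the quaternions, interpolation with both left and right conditions is governed by Sylvester equations that can be solved in closed form. These formulas break down when the nodes are transcendental over the center. We study this case for the Weyl skew fields $\D_n$. Over $\D_1$, we reduce the two-sided Lagrange--Hermite problem to ordinary differential equations with a spectral parameter and solve it algorithmically. Over $\D_n$ with $n\ge2$, its solvability is undecidable, and the minimal degree of a solution to a two-sided Lagrange problem is not computable, even when the nodes are fixed. Likewise, similarity of matrices is decidable over $\D_1$ and undecidable over $\D_n$ for every $n\ge 2$.
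\end{abstract}

\maketitle

\section{Introduction}

Over a field, the conditions $f(\alpha_i)=c_i$ at distinct nodes can always be met by a polynomial, and linear algebra finds the solution of least degree. Over a division ring $\F$, a polynomial $f(z)=\sum z^jf_j$ in a central variable has two values at each $\alpha\in\F$:
\begin{equation}
f^{\bl}(\alpha)=\sum\alpha^jf_j,\qquad f^{\br}(\alpha)=\sum f_j\alpha^j.
\end{equation}
The \emph{two-sided Lagrange problem} asks for an $f\in\F[z]$ with finitely many prescribed values of each kind:
\begin{equation}\label{lag}
f^{\bl}(\alpha_i)=c_i,\qquad f^{\br}(\beta_j)=d_j.
\end{equation}
Consistent left conditions determine $f$ modulo a right ideal, and consistent right conditions determine it modulo a left ideal. This leads to the \emph{two-sided Lagrange--Hermite problem}: given monic $P,Q\in\F[z]$ and arbitrary $c,d\in\F[z]$, find $f$ such that
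\begin{equation}\label{her}
f-c\in P\,\F[z],\qquad f-d\in\F[z]\,Q.
\end{equation}
One-sided problems amount to ordinary linear systems over $\F$; see \cite{lam}. The compatibility of the two sides is expressed by a Sylvester equation
\begin{equation}\label{syl}
AX-XB=C
\end{equation}
with matrices over $\F$.

Bolotnikov solved problem \eqref{lag} over the quaternions in \cite{b1}, and closed that paper by asking for the minimal degree of a solution. In \cite{b2,b3} he reduced \eqref{lag} and \eqref{her} to Sylvester equations over an arbitrary division ring. These can be solved explicitly when the nodes on one side are algebraic over the center, by a method going back to Johnson \cite{john}. For transcendental nodes, even the scalar equation with non-conjugate coefficients can fail to be solvable; see \cite{cohn,ll,weh} for this equation. The lack of solvability and uniqueness criteria in the transcendental case is pointed out in \cite[Section 3]{b2}.

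We take up this case for the Weyl skew fields. Let $k$ be a finitely generated field of characteristic zero, for example $\mathbb Q$. Let $W_n(k)$ be the Weyl algebra on $x_1,\ldots,x_n,\partial_1,\ldots,\partial_n$, and let $\D_n$ be its skew field of fractions. The center of $\D_n$ is $k$. Arithmetic in $\D_n$, Gaussian elimination over it, and the Euclidean algorithm in $\D_n[z]$ are all effective. Our results can be summarized as follows.

\smallskip
\begin{quote}\em
Solvability of \eqref{her}, solvability of \eqref{syl}, and similarity of square matrices are decidable over $\D_1$. All three are undecidable over $\D_n$ for each $n\ge2$. For $n\ge 2$, the minimal degree of a solution to a solvable Lagrange problem \eqref{lag} is not computable.
\end{quote}
\smallskip

\noindent Thus an effective criterion exists over $\D_1$, and none exists over $\D_2$. In the negative results on interpolation, the nodes are fixed and only the target values vary. The statement on similarity shows that matrices over $\D_2$ have no computable canonical form.

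Section 2 collects facts on minimal polynomials, Sylvester equations and residues. In Section 3 we treat $\D_1$ by attaching to each matrix a system of ordinary differential equations over $k(z)$. The use of a spectral parameter goes back to Burchnall and Chaundy \cite{bc} (see \cite{good} for centralizers in rings of fractions), and our algorithm calls those of Tsai \cite{tsai} and Tsai and Walther \cite{tw}. In Section 4 we simulate a two-counter machine by two-sided linear equations over $\D_1$. Simulating such machines in algebra is an established technique \cite{ks}. Euler operators, which we use for zero tests, also appear in the undecidability theorems for linear partial differential equations in \cite{dl,par}. In Section 5 a second pair of Weyl generators compresses the whole system into a single Sylvester equation or a single Lagrange problem. The first of these constructions is in the spirit of the wildness of torsion modules over the Weyl algebra \cite{kl}. Section 6 records what remains open.

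\section{Background}

Throughout, $\N=\{0,1,2,\ldots\}$, and elements of $\D_n$ are given as fractions. All objects we compute with can be enumerated. So an object that is known to exist, and whose defining property can be tested, can be found by search.

\subsection{Minimal polynomials}
For $a\in\F$, let $\F_a$ denote $\F$ with the right $\F[z]$-module structure $u\cdot f=\sum a^juf_j$. Then
\begin{equation}\label{act}
u\cdot f=u\,f^{\bl}(u^{-1}au)\qquad(u\neq0).
\end{equation}
The module $\F_a\cong\F[z]/(z-a)\F[z]$ is simple, and $\F_a\cong\F_b$ exactly when $a$ and $b$ are conjugate.

Let $b_1,\ldots,b_N$ be pairwise non-conjugate. The map $f\mapsto(f^{\bl}(b_s))_s$ from $\F[z]$ to $\bigoplus\F_{b_s}$ is onto, because the summands are simple and pairwise non-isomorphic. Its kernel is therefore generated by a monic polynomial $Q$ of degree $N$, the \emph{left minimal polynomial} of these elements. The direct sum has exactly $N$ maximal submodules, so $Q$ has no left zeros other than $b_1,\ldots,b_N$. Right minimal polynomials are defined symmetrically.

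The following description of a homogeneous problem is a variant of those in \cite{b1,b2}.

\begin{lemma}\label{L:hom}
Let $\tilde\alpha_1,\ldots,\tilde\alpha_N\in\F$ be pairwise non-conjugate, and let $\tilde\beta_s$ be conjugate to $\tilde\alpha_s$. Let $P=P_s\cdot(z-\tilde\alpha_s)$ be the right minimal polynomial of the $\tilde\alpha_s$, and let $Q$ be the left minimal polynomial of the $\tilde\beta_s$. Then there are $\alpha_s,\beta_s$ conjugate to $\tilde\alpha_s$ such that the polynomials of degree less than $2N$ satisfying
\begin{equation}\label{homog}
f^{\bl}(\alpha_s)=0,\qquad f^{\br}(\beta_s)=0\qquad(s=1,\ldots,N)
\end{equation}
are exactly
\[
f=\sum_{s=1}^NP_s\,\mu_s\,Q,\qquad\text{where }\mu_s\in\F\text{ and }\tilde\alpha_s\mu_s=\mu_s\tilde\beta_s.
\]
The coefficient of $z^{2N-1}$ in this polynomial is $\sum\mu_s$.
\end{lemma}

\begin{proof}
The map $u\mapsto P_su$ embeds $\F_{\tilde\alpha_s}$ in $\F[z]/P\F[z]$. Pairwise non-isomorphic simple submodules are independent. Counting dimensions, we get an isomorphism
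\begin{equation}\label{iso}
\bigoplus_s\F_{\tilde\alpha_s}\longrightarrow\F[z]/P\F[z],\qquad (u_s)\mapsto\sum P_su_s.
\end{equation}
The generator $1$ corresponds to a tuple $(u_s)$ with all $u_s\ne0$. Put $\alpha_s=u_s^{-1}\tilde\alpha_su_s$. By \eqref{act}, the left conditions in \eqref{homog} say that $f\in P\F[z]$. Symmetrically, we choose $\beta_s$ so that the right conditions say that $f\in\F[z]Q$.

An element of $\F[z]Q$ of degree less than $2N$ is $hQ$ with $\deg h<N$. By \eqref{iso}, $h=\sum P_s\mu_s$ for unique $\mu_s\in\F$. The product $hQ$ lies in $P\F[z]$ if and only if $\mu_s\cdot Q=0$ in $\F_{\tilde\alpha_s}$ for each $s$. For $\mu_s\neq0$, this says that $\mu_s^{-1}\tilde\alpha_s\mu_s$ is a left zero of $Q$, that is, it equals $\tilde\beta_s$. Finally, $P_s$ and $Q$ are monic of degrees $N-1$ and $N$.
\end{proof}

\subsection{Sylvester equations}
A matrix $A\in\F^{p\times p}$ makes $\F^{p\times1}$ a right $\F[z]$-module by $v\cdot z=Av$. A matrix $B\in\F^{q\times q}$ makes $\F^{1\times q}$ a left $\F[z]$-module by $z\cdot u=uB$. The next lemma is a form of the criterion in \cite[Section 6]{b3}.

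\begin{lemma}\label{L:syl}
Suppose these modules are generated by $v$ and $u$, with annihilators $P\F[z]$ and $\F[z]Q$. Then problem \eqref{her} is solvable if and only if the equation
\[
AX-XB=(v\cdot(c-d))\,u
\]
is solvable. Moreover, every $C\in\F^{p\times q}$ has the form $(v\cdot g)u+AX-XB$ with $g\in\F[z]$ and $X\in\F^{p\times q}$.
\end{lemma}

\begin{proof}
Problem \eqref{her} is solvable exactly when $c-d\in P\F[z]+\F[z]Q$. Computing the tensor product of the two modules over $\F[z]$ in two ways gives an isomorphism of abelian groups
\[
\F[z]/(P\F[z]+\F[z]Q)\;\cong\;\F^{p\times q}/\{AX-XB:\ X\in\F^{p\times q}\},
\]
which sends $g$ to $(v\cdot g)u$. Both claims follow.
\end{proof}

For given $P$ and $Q$, the lemma applies to their companion matrices. To go in the other direction we use a standard fact.

\begin{lemma}\label{L:cyc}
If a triangular matrix has diagonal entries transcendental over the center of $\F$, then its left and right $\F[z]$-modules are cyclic.
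\end{lemma}

\begin{proof}
Two-sided ideals of $\F[z]$ are generated by central polynomials, so all composition factors are faithful. We argue by induction on the length of such a module $M$, say a left one. Let $S\subset M$ be simple, and let $u$ generate $M$ modulo $S$. Choose $f\neq0$ with $fu=0$, and then $u'\in S$ with $fu'\ne0$. The submodule generated by $u+u'$ contains $fu'$. Hence it contains $S$, and so it equals $M$.
\end{proof}

\subsection{Expansions and residues}\label{S:res}
Fix $n\ge1$ and write $E=\D_{n-1}$ (with $\D_0=k$), $w=x_n$ and $\partial=\partial_n$. Let $E(w)$ be the skew field of fractions of $E[w]$. Then $\D_n$ embeds in the skew field $\Psi$ of pseudodifferential series
\[
y=\sum_{j\le J}y_j\partial^j\quad(y_j\in E(w)),\qquad\text{where}\quad
\partial^jg=\sum_{i\ge0}\binom ji g^{(i)}\partial^{j-i}.
\]
Let $\cC=E((\partial^{-1}))$ consist of the series with all $y_j\in E$. For integers $s,s'$ we have
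\[
(\partial+s)y-y(\partial+s')=\sum\big(y_j'+(s-s')y_j\big)\partial^j.
\]
Expanding each $y_j$ in $E((w^{-1}))$, we see that
\begin{equation}\label{ker}
(\partial+s)y=y(\partial+s')\iff
\begin{cases}y\in\cC,&s=s',\\ y=0,&s\ne s'.\end{cases}
\end{equation}
In particular, the elements $\partial+s$ with $s\in\Z$ are pairwise non-conjugate.

For $t\in\Z$, embed $E(w)$ in $E((w-t))$ and let $\res_t$ be the coefficient of
\[
\pi_t:=(w-t)^{-1}.
\]
The map $y\mapsto\res_0(w^{-1}y_0)$ is an $E$-bimodule retraction of $\Psi$ onto $E$. Call an equation \emph{two-sided linear} if it equates a sum of terms $a\,y\,b$, each with a single unknown $y$, to a constant. Applying the retraction gives the following.

\begin{lemma}\label{L:ret}
A system of two-sided linear equations with coefficients in $E$ that is solvable in $\Psi$ is solvable in $E$.
\end{lemma}

For $t\in\Z$ and $\varepsilon\in\{0,1\}$, define an $E$-bimodule map $\rho_t^\varepsilon:\Psi\to\cC$ by
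\[
\rho_t^\varepsilon(y)=\sum_j\res_t\big(e^{-\varepsilon(w-t)}y_j\big)\,\partial^j,
\]
where the exponential is a formal power series. For $f=\sum f_j\partial^j\in\cC$, put $f^{[\varepsilon]}=\sum f_j(\partial+\varepsilon)^j\in\cC$. Note that $f^{[0]}=f$, and that $f^{[1]}$ has the same leading term as $f$.

\begin{lemma}\label{L:res}
For $y\in\Psi$, $f\in\cC$ and $s,t\in\Z$,
\[
\rho_t^\varepsilon\big(\partial y-y(\partial+\varepsilon)\big)=0,\qquad
\rho_t^\varepsilon(\pi_sf)=\delta_{st}f,\qquad
\rho_t^\varepsilon(f\pi_s)=\delta_{st}f^{[\varepsilon]}.
\]
\end{lemma}

\begin{proof}
The series $e^{-\varepsilon(w-t)}(y_j'-\varepsilon y_j)$ is a derivative, so it has no residue. This gives the first formula, and the second is immediate. If $s\ne t$, no coefficient of $f\pi_s$ has a pole at $t$. For $s=t$ we have
\[
\partial^j\pi_t=\sum_{i\ge0}\binom ji(-1)^i\,i!\,\pi_t^{i+1}\partial^{j-i},
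\qquad
\res_t\big(e^{-\varepsilon(w-t)}\pi_t^{i+1}\big)=\frac{(-\varepsilon)^i}{i!}.
\]
Hence $\rho_t^\varepsilon(\partial^j\pi_t)=(\partial+\varepsilon)^j$. Each coefficient of $f\pi_t$ involves only finitely many $f_j$, so we may multiply by $f_j$ and sum over $j$.
\end{proof}

\begin{example}
The conditions $f^{\bl}(\partial)=w^{-1}$ and $f^{\br}(\partial+1)=0$ are inconsistent, although the two nodes are not conjugate. Indeed, by Lemma \ref{L:syl} they require a solution of $\partial y-y(\partial+1)=\pi_0$, and applying $\rho_0^1$ gives $0=1$.
\end{example}

\section{Sylvester equations over the first Weyl skew field}

In this section we write
\[
\D=\D_1,\quad R=W_1(k),\quad K=k(z),\quad R_K=W_1(K),\quad \D_K=\D\otimes_kK.
\]
The ring $\D_K$ is a localization in two ways: of $\D[z]$ at $k[z]\setminus\{0\}$, and of $R_K$ at $R\setminus\{0\}$. This lets us pass from polynomials over $\D$ to differential equations over $K$.

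For $A\in\D^{p\times p}$, let $M_A$ be the left $\D[z]$-module $\D^{1\times p}$ with $z\cdot u=uA$. It has presentation matrix $zI-A$, and
\[
\Hom(M_A,M_B)=\{X:\ AX=XB\}.
\]

\subsection{Removing the algebraic part}
Call $A$ \emph{transcendental} if $g(A)$ is invertible for every nonzero $g\in k[z]$. In this case $M_A$ is a $\D_K$-module.

If $\phi\in k[z]$ is irreducible, then $\D[z]/(\phi)$ is a localization of the Weyl algebra over $k[z]/(\phi)$. It is thus a domain of finite dimension over $\D$, and hence a division ring. So if $\phi$ divides a product in $\D[z]$, it divides a factor. It follows that
\begin{equation}\label{unit}
\text{every monic divisor in $\D[z]$ of a nonzero $g\in k[z]$ lies in $k[z]$.}
\end{equation}

\begin{lemma}\label{L:split}
Every square matrix $A$ over $\D$ is similar to $\diag(A_0,A_1)$, where $A_0$ has entries in $k$ and $A_1$ is transcendental. Such a similarity can be computed.
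\end{lemma}

\begin{proof}
The $k[z]$-torsion submodule $M_0$ of $M_A$ is killed by some nonzero $g\in k[z]$. Since $M_0=\ker g$ and $M_0\cap gM_A=0$, we have $M_A=M_0\oplus gM_A$. Nonzero elements of $k[z]$ act injectively, hence bijectively, on the second summand. As $\D[z]$ is a principal ideal domain, $M_0$ is a direct sum of modules $\D[z]/\D[z]f$, with $f$ monic and dividing $g$. By \eqref{unit}, the companion matrices of these $f$ have entries in $k$.

To find the similarity by search, we need a test for transcendence of a matrix $A_1$. Use the Euclidean algorithm to bring $zI-A_1$ to triangular form, with diagonal entries $f_i$. For irreducible $\phi\in k[z]$, the matrix $\phi(A_1)$ is singular if and only if $M_{A_1}/\phi M_{A_1}\ne0$, that is, if and only if $\phi$ divides some $f_i$. Write $f_i=\sum_jd_jg_j$, where the $d_j\in\D$ are linearly independent over $k$ and $g_j\in k[z]$. Then $\phi$ divides $f_i$ exactly when it divides the greatest common divisor of the $g_j$, which can be computed.
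\end{proof}

\subsection{Reduced models}
The functor $L\mapsto\D\otimes_RL$ from $R_K$-modules to $\D_K$-modules is exact.

\begin{definition}
An $R_K$-module $L$ is \emph{negligible} if $\D\otimes_RL=0$. Equivalently, each of its elements is killed by a nonzero operator that does not depend on $z$. A \emph{model} of a transcendental matrix $A$ is a holonomic $R_K$-module $L$ with a map $L\to M_A$ inducing an isomorphism $\D\otimes_RL\cong M_A$. A model is \emph{reduced} if it has no nonzero negligible submodule or quotient.
\end{definition}

Over $R_K$, the holonomic modules are the finitely generated torsion modules, and they have finite length.

\begin{lemma}\label{L:full}
If $L_A$ and $L_B$ are reduced models of $A$ and $B$, then localization gives an isomorphism
\[
\Hom_{R_K}(L_A,L_B)\cong\Hom(M_A,M_B).
\]
\end{lemma}

\begin{proof}
The kernel and cokernel of $L_B\to M_B$ are negligible. So $L_B\subset M_B$, and $M_B/L_B$ is negligible. Now $\Hom(M_A,M_B)=\Hom_{R_K}(L_A,M_B)$. The image of any map $L_A\to M_B/L_B$ is a negligible quotient of $L_A$, hence zero. Thus every map $L_A\to M_B$ takes values in $L_B$.
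\end{proof}

Kernels, images, intersections and quotients of finitely presented $R_K$-modules are computed by Gr\"obner bases. We also use two known algorithms.
\begin{itemize}
\item[(a)] For holonomic modules $L,L'$ over a Weyl algebra over a computable subfield of $\mathbb C$, one can compute a basis of the finite-dimensional space $\Hom(L,L')$ \cite{tw}. This applies to the finitely generated field $K$.
\item[(b)] One can compute a composition series of a holonomic module over $W_1(\overline K)$ \cite{tsai}. This rests on the factorization of ordinary differential operators over $\overline K(x)$; see \cite[Chapter 4]{ps}.
\end{itemize}

\begin{lemma}\label{L:model}
Every transcendental matrix has a reduced model, and one can be computed.
\end{lemma}

\begin{proof}
Choose a nonzero $s\in R$ such that $sA$ has entries in $R$. Let $L$ be the $R_K$-module with presentation matrix $s(zI-A)$. Then $\D\otimes_RL=M_A$. Every element of $M_A$ is killed by a nonzero element of $R[z]$, and the kernel of $L\to M_A$ is negligible. So $L$ is a torsion module, and it is a model.

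Negligibility of a finitely presented $R_K$-module is decidable. Clear the denominators in $z$ from its presentation matrix, and bring the matrix to row echelon form over $\D[z]$ with monic pivots. The module is negligible exactly when every column has a pivot and all pivots are units of $\D_K$. By \eqref{unit}, the latter means that they lie in $k[z]$.

Use (b) to compute a composition series of $\overline K\otimes_KL$. It is defined over a finite extension $K'$ of $K$, and we obtain the composition factors $S_i$ of $K'\otimes_KL$. Regard them as $R_K$-modules, and let $Z$ be the direct sum of the negligible ones. If $S$ is a composition factor of $L$, then $K'\otimes_KS$ has a simple submodule isomorphic to some $S_i$. As an $R_K$-module, $K'\otimes_KS$ is a direct sum of copies of $S$, and hence so is $S_i$. Thus every negligible composition factor of $L$ is a direct summand of $Z$.

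Now apply (a). As long as there is a nonzero map $Z\to L$, replace $L$ by its cokernel. Then, as long as there is a nonzero map $L\to Z$, replace $L$ by its kernel. Each step gives a model of smaller length, so the process stops. The second stage only passes to submodules, so at the end
\[
\Hom(Z,L)=\Hom(L,Z)=0.
\]
Therefore $L$ has no simple negligible submodule or quotient, and it is reduced.
\end{proof}

\subsection{The solvability criterion}

\begin{theorem}\label{T:crit}
Let $A,B$ be transcendental matrices over $\D_1$, and put $T=\left[\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right]$. Let $L_A,L_B,L_T$ be reduced models. Then:
\begin{enumerate}
\item The solutions of $AX=XB$ form a finite-dimensional vector space over $k(z)$, with $g\cdot X=g(A)X$. This space is isomorphic to $\Hom_{R_K}(L_A,L_B)$.
\item $A$ and $B$ are similar if and only if $L_A\cong L_B$.
\item The equation $AX-XB=C$ is solvable if and only if the map $L_T\to L_A$ induced by the projection $M_T\to M_A$ has a section.
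\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Lemma \ref{L:full}. The matrix $T$ is transcendental. A map $M_A\to M_T$ is a block row $[\,U\ \ X\,]$ with $AU=UA$ and $AX=UC+XB$. It is a section of the projection exactly when $U=I$. Now Lemma \ref{L:full} gives (3).
\end{proof}

\begin{theorem}\label{T:dec}
Over $\D_1$, there are algorithms that decide whether \eqref{her} is solvable, whether \eqref{syl} is solvable, and whether two square matrices are similar. When the answer is positive, they produce a solution or a similarity.
\end{theorem}

\begin{proof}
Lemma \ref{L:syl} reduces \eqref{her} to \eqref{syl}. By Lemma \ref{L:split}, equation \eqref{syl} splits into four block equations. If $A$ or $B$ has central entries, these can be moved to the other side of the unknowns, and Gaussian elimination over $\D$ applies. So let $A$ and $B$ be transcendental.

By Lemmas \ref{L:full} and \ref{L:model} and algorithm (a), we can compute $K$-bases for the spaces of homomorphisms between $M_A$, $M_B$ and $M_T$. The coordinates of a given homomorphism can be found by search. The equation is solvable exactly when the identity lies in the image of the $K$-linear map
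\[
\Hom(M_A,M_T)\longrightarrow\End(M_A).
\]
This is a finite linear system over $K$.

For similarity, the two parts in Lemma \ref{L:split} can be compared separately, since they represent the $k[z]$-torsion submodule and the quotient by it. Matrices over $k$ are similar over $\D$ if and only if they are similar over $k$, because the ranks of all their polynomials are the same over both rings. So let $A$ and $B$ be transcendental and of equal size. An element $X\in\Hom(M_A,M_B)$ is invertible if and only if the map
\[
\Hom(M_B,M_A)\longrightarrow\End(M_A),\qquad Y\mapsto XY,
\]
is onto. The matrix of this $K$-linear map consists of linear forms in the coordinates of $X$. As $K$ is infinite, its generic rank decides whether such an $X$ exists.

In all three problems, once existence is known, search produces a solution.
\end{proof}

\section{Two-sided linear equations and counter machines}

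General two-sided linear systems over $\D_1$ behave very differently from Sylvester equations.

A \emph{two-counter machine} has finitely many states, among them an initial state $\sigma_0$ and a distinct halting state. It has two counters, with values $\xi=(\xi_1,\xi_2)\in\N^2$. Each non-halting state carries one instruction of one of the following kinds, where $\nu\in\{1,2\}$:
\begin{itemize}
\item increase $\xi_\nu$ by one and go to a given state;
\item if $\xi_\nu=0$, go to a given state; otherwise decrease $\xi_\nu$ by one and go to a second given state.
\end{itemize}
We draw an instruction of the first kind as an \emph{increasing} arrow between states. An instruction of the second kind gives a \emph{zero} arrow and a \emph{decreasing} arrow. By Minsky's theorem \cite{min}, we can fix a machine for which the set
\[
H=\{m\in\N:\ \text{the machine halts when started at }(\sigma_0,(m,0))\}
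\]
is not recursive.

\begin{theorem}\label{T:lin}
There are integers $r\ge2$ and $l\ge 1$, elements $a_1,\ldots,a_r\in\D_1$ with $a_1=a_2=1$, and matrices $F_1,\ldots,F_r\in\D_1^{l\times l}$ with the following property. For every $n\ge1$ and $m\in\N$, the equation
\begin{equation}\label{lin}
\sum_{t=1}^ra_t\,y\,F_t=c_m,\qquad c_m=[\,x_1^m\ \ 0\ \cdots\ 0\,],
\end{equation}
has a solution $y\in\D_n^{1\times l}$ if and only if $m\in H$.
\end{theorem}

\begin{proof}
By repeated use of Lemma \ref{L:ret}, we may take $n=1$. Write $x=x_1$ and $\partial=\partial_1$. Expand $y\in\D_1$ as a pseudodifferential series, and expand its coefficients at $x=\infty$:
\[
y=\sum_{\xi\in\Z^2}y[\xi]\,x^{\xi_1}\partial^{\xi_2},\qquad y[\xi]\in k.
\]
On the support, $\xi_2$ is bounded above, and for each $\xi_2$ so is $\xi_1$. Hence
\begin{equation}\label{fin}
y[\xi]=0\quad\text{for all but finitely many }\xi\in\N^2.
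\end{equation}
Consider the two-sided linear operators
\[
\Theta_1y=x(\partial y-y\partial),\quad \Theta_2y=(yx-xy)\partial,\quad S_1y=x^{-1}y,\quad S_2y=y\partial^{-1}.
\]
If $e_1,e_2$ is the standard basis of $\Z^2$, then
\begin{equation}\label{coef}
(\Theta_\nu y)[\xi]=\xi_\nu\,y[\xi],\qquad (S_\nu y)[\xi]=y[\xi+e_\nu].
\end{equation}

Take one unknown $y_\tau$ for each arrow $\tau$. If $\tau$ concerns the counter $\nu$, define its outflow $O_\tau$ and inflow $I_\tau$ by the table
\[
\begin{array}{l|cc}
\tau&O_\tau&I_\tau\\ \hline
\text{increasing}&S_\nu\Theta_\nu y_\tau&\Theta_\nu y_\tau\\
\text{decreasing}&\Theta_\nu y_\tau&S_\nu\Theta_\nu y_\tau\\
\text{zero}&y_\tau&y_\tau
\end{array}
\]
Impose the equation $\Theta_\nu y_\tau=0$ for each zero arrow. For each non-halting state $\sigma$, impose
\begin{equation}\label{flow}
\sum_{\tau\text{ leaving }\sigma}O_\tau-\sum_{\tau\text{ entering }\sigma}I_\tau=\delta_{\sigma\sigma_0}\,x^m.
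\end{equation}

Suppose that $m\in H$. Each move $(\sigma,\xi)\to(\sigma',\xi')$ of the halting run goes along some arrow $\tau$. Let this move contribute to $y_\tau$ the term
\[
\frac{x^{\xi_1'}\partial^{\xi_2'}}{\xi_\nu'},\qquad
\frac{x^{\xi_1}\partial^{\xi_2}}{\xi_\nu},\qquad\text{or}\qquad x^{\xi_1}\partial^{\xi_2},
\]
according as $\tau$ is an increasing, decreasing or zero arrow. The denominators are positive integers, and the equations for zero arrows hold. In each case the move contributes $x^{\xi_1}\partial^{\xi_2}$ to $O_\tau$ and $x^{\xi_1'}\partial^{\xi_2'}$ to $I_\tau$. Successive contributions cancel, and \eqref{flow} holds.

Conversely, take any solution in $\D_1$. Consider all legal moves $(\sigma,\xi)\to(\sigma',\xi')$ with $\xi,\xi'\in\N^2$, whether or not they occur in the run. By \eqref{coef}, such a move along $\tau$ satisfies $O_\tau[\xi]=I_\tau[\xi']$. Call this number the \emph{weight} of the move.

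All remaining coefficients of $O_\tau$ and $I_\tau$ indexed by $\N^2$ vanish. Indeed, they are the coefficients $I_\tau[\xi]$ with $\xi_\nu=0$ for increasing arrows, $O_\tau[\xi]$ with $\xi_\nu=0$ for decreasing arrows, and $y_\tau[\xi]$ with $\xi_\nu\neq0$ for zero arrows. Thus \eqref{flow} says the following at each non-halting configuration: outgoing weight minus incoming weight equals $1$ at $(\sigma_0,(m,0))$, and equals $0$ elsewhere. By \eqref{fin}, only finitely many weights are nonzero.

Sum these equalities over the set $V$ of configurations from which the machine never halts. Since the machine is deterministic, a move starts in $V$ if and only if it ends in $V$. So the sum is zero. Therefore $(\sigma_0,(m,0))\notin V$, and $m\in H$.

Finally, collect the unknowns into a row $y$, list the equation for $\sigma_0$ first, and group the terms by their left coefficients. After adding unused unknowns, trivial equations and zero matrices $F_t$ if necessary, the system takes the form \eqref{lin}.
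\end{proof}

We will use an equivalent system in which no term has coefficients on both sides. Put $p=rl$ and write $y'\in\D_n^{1\times p}$ as $[\,y_1'\ \cdots\ y_r'\,]$, with blocks of length $l$. Set $a_0=0$, and define $G_0,\ldots,G_r\in\D_1^{p\times l}$ by
\[
y'G_0=-\sum_{t=1}^ry_t'F_t,\qquad y'G_t=y_t'\quad(t=1,\ldots,r).
\]
Then \eqref{lin} is equivalent to
\begin{equation}\label{pen}
a_ty-y'G_t=\delta_{t0}\,c_m\qquad(t=0,\ldots,r).
\end{equation}

\section{The two-sided problem over higher Weyl skew fields}

Let $n\ge2$, and return to the notation of Section \ref{S:res}. The coefficients of \eqref{pen} lie in $E=\D_{n-1}$, so they commute with $w=x_n$ and $\partial=\partial_n$. By Theorem \ref{T:lin} and Lemma \ref{L:ret},
\begin{equation}\label{equiv}
m\in H\iff\eqref{pen}\text{ is solvable over }E\iff\eqref{pen}\text{ is solvable over }\cC.
\end{equation}
We attach a different pole to each equation in \eqref{pen}, and recover the equations by taking residues.

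\subsection{A single Sylvester equation}
Put $u=\sum_{t=0}^ra_t\pi_t$ and $G=\sum_{t=0}^rG_t\pi_t$, and let
\begin{equation}\label{ABC}
A=\begin{bmatrix}\partial&u\\0&\partial+1\end{bmatrix},\quad
B=\begin{bmatrix}\partial I_p&G\\0&(\partial+1)I_l\end{bmatrix},\quad
C_m=\begin{bmatrix}0&c_m\pi_0\\0&0\end{bmatrix}.
\end{equation}
Here $A$ is $2\times2$ and $C_m$ is $2\times(p+l)$. The only nonzero entry of $C_m$ is $x_1^mx_n^{-1}$.

\begin{lemma}\label{L:main}
The equation $AX-XB=C_m$ is solvable over $\D_n$ if and only if $m\in H$.
\end{lemma}

\begin{proof}
Partition $X=[X_{ij}]$ in the same way as $C_m$. The equation reads
\begin{align*}
(\partial+1)X_{21}-X_{21}\partial&=0,\\
\partial X_{11}-X_{11}\partial+uX_{21}&=0,\\
(\partial+1)X_{22}-X_{22}(\partial+1)-X_{21}G&=0,\\
\partial X_{12}-X_{12}(\partial+1)+uX_{22}-X_{11}G&=c_m\pi_0.
\end{align*}
If $(y,y')$ solves \eqref{pen} over $E$, then $X_{11}=y'$, $X_{22}=y$, $X_{12}=0$, $X_{21}=0$ is a solution.

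Conversely, let $X$ be a solution. By \eqref{ker}, the first equation gives $X_{21}=0$. The next two then show that $X_{11}$ and $X_{22}$ have entries in $\cC$. Apply $\rho_t^1$ entrywise to the last equation. By Lemma \ref{L:res},
\[
a_tX_{22}-X_{11}^{[1]}G_t=\delta_{t0}\,c_m\qquad(t=0,\ldots,r).
\]
So \eqref{pen} is solvable over $\cC$, and $m\in H$ by \eqref{equiv}.
\end{proof}

Over a field, Roth's theorem \cite{roth} converts solvability of a Sylvester equation into similarity. For our matrices we verify this directly.

\begin{lemma}\label{L:roth}
The matrices
\[
T_m=\begin{bmatrix}A&C_m\\0&B\end{bmatrix}\qquad\text{and}\qquad T=\begin{bmatrix}A&0\\0&B\end{bmatrix}
\]
are similar over $\D_n$ if and only if $m\in H$.
\end{lemma}

\begin{proof}
We first show that $BY=YA$ implies $Y=0$. Write $Y=[Y_{ij}]$, where $Y_{1j}$ and $Y_{2j}$ are columns of lengths $p$ and $l$. As before, \eqref{ker} shows that $Y_{21}=0$ and that $Y_{11},Y_{22}$ have entries in $\cC$. The remaining equation is
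\[
\partial Y_{12}-Y_{12}(\partial+1)+GY_{22}-Y_{11}u=0.
\]
Applying $\rho_1^1$ and $\rho_2^1$, and using $a_1=a_2=1$, we get
\[
G_1Y_{22}=Y_{11}^{[1]}=G_2Y_{22}.
\]
For $t\ge1$, the column $G_tY_{22}$ has $Y_{22}$ in block $t$ and zeros elsewhere. Hence $Y_{22}=0$ and $Y_{11}=0$. Then $Y_{12}=0$ by \eqref{ker}.

Now suppose that $UT_m=TU$ with $U=[U_{ij}]$ invertible. Then $U_{21}A=BU_{21}$, so $U_{21}=0$. Hence $U_{11}$ is invertible, and
\[
U_{11}A=AU_{11},\qquad U_{11}C_m+U_{12}B=AU_{12}.
\]
Thus $X=U_{11}^{-1}U_{12}$ solves $AX-XB=C_m$. Conversely, a solution $X$ gives the similarity $U=\left[\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right]$. It remains to apply Lemma \ref{L:main}.
\end{proof}

We now obtain the counterpart of Theorem \ref{T:dec}.

\begin{theorem}\label{T:und}
Let $n\ge2$.
\begin{enumerate}
\item There are fixed triangular matrices $A,B$ over $\D_n$, with $A$ of size $2$, such that no algorithm decides, given $C$, whether $AX-XB=C$ is solvable.
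\item There are fixed monic $P,Q\in\D_n[z]$, both products of linear factors and with $\deg P=2$, such that no algorithm decides, given $c$, whether problem \eqref{her} with $d=0$ is solvable.
\item There is a fixed invertible matrix $T$ over $\D_n$ such that no algorithm decides whether a given matrix is similar to $T$. In particular, the conjugacy problem in $GL_q(\D_n)$ is undecidable for some $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $H$ is not recursive, and $T_m$ and $T$ are triangular with nonzero diagonal entries. So (1) and (3) follow from Lemmas \ref{L:main} and \ref{L:roth}.

For (2), use Lemma \ref{L:cyc} to choose generators $v_0$ of the right module of $A$ and $u_0$ of the left module of $B$. Let $P$ and $Q$ be the monic generators of their annihilators. Their degrees are $2$ and $p+l$. They are products of linear factors, since all composition factors of the two modules are one-dimensional. By Lemma \ref{L:syl}, search produces $g_m\in\D_n[z]$ and a matrix $X_m$ such that
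\[
C_m=(v_0\cdot g_m)u_0+AX_m-X_mB.
\]
By the same lemma, problem \eqref{her} with $c=g_m$ and $d=0$ is solvable exactly when $AX-XB=C_m$ is, that is, when $m\in H$.
\end{proof}

\subsection{Low-degree solutions of the Lagrange problem}
In the next theorem, each conjugacy class that occurs contains exactly one left node and one right node. This is the configuration that produces the free parameters in \cite{b1}.

\begin{theorem}\label{T:deg}
Let $n\ge2$. There are $N\geq 1$ and fixed nodes $\alpha_s,\beta_s\in\D_n$, both conjugate to $\partial_n+s$ for $s=1,\ldots,N$, with the following property. Put $\gamma_m=x_1^mx_n^{-1}$. The Lagrange problem
\begin{equation}\label{prob}
f^{\bl}(\alpha_s)=\alpha_s^{2N-1}\gamma_m,\qquad f^{\br}(\beta_s)=\gamma_m\beta_s^{2N-1}\qquad(s=1,\ldots,N)
\end{equation}
always has a solution of degree $2N-1$. It has a solution of smaller degree if and only if $m\in H$. Hence the minimal degree of a solution is not a computable function of the target values.
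\end{theorem}

\begin{proof}
Let $N=l+p$. For $0\le t\le r$ and $1\le i\le l$, put $e(t,i)=tl+i-1$. These integers are distinct, and $e(0,1)=0$. Define
\begin{align*}
u_i&=\sum_ta_t\,\pi_{e(t,i)},&v_i&=1&&(1\le i\le l),\\
u_{l+j}&=1,&v_{l+j}&=-\sum_{t,i}(G_t)_{ji}\,\pi_{e(t,i)}&&(1\le j\le p).
\end{align*}
All these elements are nonzero, because $a_1=1$ and, for each $j$, some $G_t$ has an entry $1$ in row $j$. Apply Lemma \ref{L:hom} to
\[
\tilde\alpha_s=u_s(\partial+s)u_s^{-1},\qquad \tilde\beta_s=v_s^{-1}(\partial+s)v_s
\]
to obtain the nodes $\alpha_s,\beta_s$. The solutions of $\tilde\alpha_s\mu_s=\mu_s\tilde\beta_s$ are the elements $\mu_s=u_s\eta_sv_s$, where $\eta_s\in\D_n$ commutes with $\partial$. By \eqref{ker}, this means that $\eta_s\in\D_n\cap\cC$.

The polynomial $\gamma_mz^{2N-1}$ solves \eqref{prob}. A solution of smaller degree exists exactly when the homogeneous problem has a solution with leading term $\gamma_mz^{2N-1}$. By Lemma \ref{L:hom}, this happens exactly when
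\begin{equation}\label{top}
\sum_{s=1}^Nu_s\eta_sv_s=\gamma_m\qquad\text{for some }\eta_s\in\D_n\cap\cC.
\end{equation}

Put $y=[\,\eta_1\ \cdots\ \eta_l\,]$ and $y'=[\,\eta_{l+1}\ \cdots\ \eta_N\,]$. If all $\eta_s$ lie in $E$, the left side of \eqref{top} equals
\[
\sum_{t,i}(a_ty-y'G_t)_i\,\pi_{e(t,i)}.
\]
So a solution of \eqref{pen} over $E$ gives \eqref{top}. Conversely, suppose that \eqref{top} holds. Apply $\rho^0_{e(t,i)}$ to it. By Lemma \ref{L:res},
\[
(a_ty-y'G_t)_i=\delta_{t0}\,(c_m)_i\qquad\text{for all }t,i.
\]
Thus \eqref{pen} is solvable over $\cC$. By \eqref{equiv}, condition \eqref{top} is equivalent to $m\in H$.
\end{proof}

\section{Further questions}

Theorems \ref{T:dec} and \ref{T:und} settle the decidability of the Lagrange--Hermite problem, the matrix Sylvester equation and matrix similarity over every $\D_n$. They leave two questions open.

The first concerns the scalar equation $\alpha y-y\beta=c$. Together with one-sided linear systems, it governs the solvability of the Lagrange problem \eqref{lag} when no degree bound is imposed \cite{b2}. Theorem \ref{T:dec} decides this equation over $\D_1$, and it also solves the conjugacy problem in the multiplicative group of $\D_1$. We do not know whether either is decidable over $\D_2$. Our construction needs the off-diagonal blocks in \eqref{ABC}.

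The second is whether the minimal degree in the Lagrange problem is computable over $\D_1$. Theorem \ref{T:crit} describes the free parameters there. However, the requirement that the leading coefficients vanish is not linear over $k(z)$, so the method of Section 3 does not apply to it.

\begin{thebibliography}{99}

\bibitem{b1} V. Bolotnikov, \emph{Polynomial interpolation over quaternions}, arXiv:1405.3707.

\bibitem{b2} V. Bolotnikov, \emph{Lagrange interpolation over division rings}, arXiv:1909.06882.

\bibitem{b3} V. Bolotnikov, \emph{Cyclic matrices and polynomial interpolation over division rings}, arXiv:2112.02716.

\bibitem{bc} J. L. Burchnall and T. W. Chaundy, \emph{Commutative ordinary differential operators}, Proc. London Math. Soc. (2) \textbf{21} (1923).

\bibitem{cohn} P. M. Cohn, \emph{The range of derivations on a skew field and the equation $ax-xb=c$}, J. Indian Math. Soc. \textbf{37} (1973).

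\bibitem{dl} J. Denef and L. Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. \textbf{267} (1984).

\bibitem{good} K. R. Goodearl, \emph{Centralizers in differential, pseudodifferential, and fractional differential operator rings}, Rocky Mountain J. Math. \textbf{13} (1983).

\bibitem{john} R. E. Johnson, \emph{On the equation $\chi\alpha=\gamma\chi+\beta$ over an algebraic division ring}, Bull. Amer. Math. Soc. \textbf{50} (1944).

\bibitem{ks} O. G. Kharlampovich and M. V. Sapir, \emph{Algorithmic problems in varieties}, Internat. J. Algebra Comput. \textbf{5} (1995).

\bibitem{kl} L. Klingler and L. S. Levy, \emph{Wild torsion modules over Weyl algebras and general torsion modules over HNPs}, J. Algebra \textbf{172} (1995).

\bibitem{lam} T. Y. Lam, \emph{A general theory of Vandermonde matrices}, Exposition. Math. \textbf{4} (1986).

\bibitem{ll} T. Y. Lam and A. Leroy, \emph{Wedderburn polynomials over division rings}, arXiv:math/0008142.

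\bibitem{min} M. L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967, Chapter 14.

\bibitem{par} S. V. Paramonov, \emph{On rational solutions of linear partial differential or difference equations}, Program. Comput. Software \textbf{39} (2013).

\bibitem{ps} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{roth} W. E. Roth, \emph{The equations $AX-YB=C$ and $AX-XB=C$ in matrices}, Proc. Amer. Math. Soc. \textbf{3} (1952).

\bibitem{tsai} H. Tsai, \emph{Weyl closure of a linear differential operator}, J. Symbolic Comput. \textbf{29} (2000).

\bibitem{tw} H. Tsai and U. Walther, \emph{Computing homomorphisms between holonomic $D$-modules}, J. Symbolic Comput. \textbf{32} (2001); arXiv:math/0007139.

\bibitem{weh} F. Wehrung, \emph{A note on similarity classes from atomic factorizations in domains}, arXiv:2611.12297.

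\end{thebibliography}

\end{document}
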